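\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Weighted $L^p$ estimates for $\db$ on lineally convex domains]
{An Elementary Proof of the Weighted $L^{p}$ Estimates for the $\db$-equation on Lineally Convex Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Charpentier and Dupain on weighted $L^p$--$L^q$, $BMO$ and Lipschitz estimates for $\db u=f$ in a lineally convex domain of finite type. The solution is given by a single Berndtsson--Andersson kernel. Its weight is patched together from products of functions of one variable attached to $n$ complex tangent hyperplanes. The Diederich--Forn{\ae}ss support function, extremal bases and the $\db$-Neumann problem are not needed.
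\end{abstract}

\maketitle

\section{Introduction}

On convex domains of finite type, the optimal H\"older and $L^p$ estimates for the $\db$-equation were found in \cite{DFF99}, \cite{Cum01} and \cite{Fis01}. For lineally convex domains, the H\"older estimates are due to K.~Diederich and B.~Fischer \cite{DF06}. The estimates for data in $L^p(\Omega,\delta^\gamma)$, where $\delta$ is the boundary distance, are due to P.~Charpentier and Y.~Dupain \cite[Theorem 2.1]{CD18}, who sharpened them in \cite[Theorem 2.1]{CD23}. The aim of this paper is to prove their theorem by elementary means. The anisotropic and boundary estimates also found in \cite{CD18} are not discussed.

The proofs in \cite{CD18} and \cite{CD23} use the operator of \cite{CDM14} and rest on four substantial results: the support function of Diederich and Forn{\ae}ss \cite{DF03}, the estimates of its Hefer decomposition \cite{DF06}, the theory of extremal bases and of their pseudo-distance \cite{Con02}, and the regularity of the $\db$-Neumann problem. The last one is needed because the support function is local, so that the integral formula leaves a remainder.

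We use none of the four. What the formula of Berndtsson and Andersson \cite{BA82} requires is a weight $h(z,\zeta)$, holomorphic in $z$, equal to $1$ at $z=\zeta$ and small far from $\zeta$. Near a given $\zeta$ we take
\[
h(z,\zeta)=\prod_{j=1}^nF\Bigl(\log\frac{\ell_j(z)}{\ell_j(\zeta)}\Bigr),
\]
where the $\{\ell_j=0\}$ are $n$ well chosen complex tangent hyperplanes and $F$ is essentially a Gaussian. Its Hefer decomposition is a telescoping sum. We patch these products in the variable $\zeta$ only, so the weight is holomorphic in $z$ on all of $\Omega$ and there is no remainder. Moreover it decays faster than any power. Hence geometric comparisons are needed only up to a polynomial loss, and Taylor's formula provides them.

Several ingredients come from earlier work. Replacing the support function by a decaying holomorphic weight is an idea of A.~Cumenge \cite{Cum01}, who used the Bergman kernel of a convex domain. The directional distance to the boundary, and its control by $n$ supporting hyperplanes, are the tools of N.~Nikolov, P.~Pflug and W.~Zwonek \cite{NPZ11} for invariant metrics. The norm \eqref{eq:norm} and its lower bound under finite type are known (see for instance \cite{Sar26}), and our use of Taylor polynomials is in the spirit of J.~McNeal \cite{McN94}. The partition of unity is that of a slowly varying metric \cite[\S1.4]{Hor83}. The last step for $L^q$ is the H\"older inequality argument of \cite[Appendix B]{Ran86}, as in \cite{CD18}. What we need of all this is proved below. We quote only two theorems: the formula of \cite{BA82}, which holds on any open set, and the equivalence of the local and global definitions of lineal convexity.

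\section{Notations and main result}

The following conventions are in force everywhere.
\begin{itemize}
\item $\Omega=\{\rho<0\}$ is a bounded domain in $\C^n$, $n\ge2$, and $\rho$ is a smooth defining function, constant outside a compact set. We write $\delta$ for the distance to $\partial\Omega$, so $|\rho|\simeq\delta$ in $\Omega$.
\item $\Omega$ is lineally convex: the complex tangent hyperplane at each $w\in\partial\Omega$ does not meet $\Omega$. In \cite{CD18} this is asked only near $w$. For a bounded domain with $\mathcal C^1$ boundary the two conditions are equivalent, by a theorem of Yuzhakov and Krivokolesko \cite[Proposition 4.6.4]{Hor94}.
\item $\Omega$ is of finite type $m\geq2$. We use this only for complex lines: if $w\in\partial\Omega$ and $|e|=1$, then $\C\ni t\mapsto\rho(w+te)$ vanishes to order at most $m$ at $0$.
\item $\lambda$ is Lebesgue measure and $\|\cdot\|_{p,\gamma}$ is the norm of $L^p(\Omega,\delta^\gamma)=L^p(\Omega,\delta^\gamma d\lambda)$. The exponent conjugate to $p$ is $p'$.
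\item $\Lambda_\alpha(\Omega)$ is the Lipschitz space of order $\alpha$. The space $BMO(\Omega)$ is defined by the mean oscillations on the sets $U\cap\Omega$, where $U$ is a Euclidean ball centered in $\Omega$.
\item For forms of type $(0,r)$ we put
\[
D(\gamma)=m(\gamma+n)+2-(m-2)(r-1)=m(\gamma+n-r+1)+2r.
\]
Thus $D(\gamma)=D(0)+m\gamma$, and $D(\gamma)>2n$ for $\gamma>-1$.
\end{itemize}
Implicit constants may depend on $\Omega$, $\rho$ and the exponents, but not on points or forms.

\begin{thm}\label{thm:main}
Let $1\le r\le n-1$. There is a linear integral operator $T$ with the following properties. Let $\gamma>-1$, $p\in[1,+\infty]$, and let $f$ be a $\db$-closed $(0,r)$-form with coefficients in $L^p(\Omega,\delta^\gamma)$. Then $\db(Tf)=f$ and:
\begin{enumerate}
\item if $-1<\gamma'\le\gamma$, $p\le q<+\infty$ and $\frac{D(\gamma)}{p}-\frac{D(\gamma')}{q}\le1$, then $\|Tf\|_{q,\gamma'}\lesssim\|f\|_{p,\gamma}$;
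\item if $p=D(\gamma)$, then $\|Tf\|_{BMO(\Omega)}\lesssim\|f\|_{p,\gamma}$;
\item if $p>D(\gamma)$, then $\|Tf\|_{\Lambda_\alpha(\Omega)}\lesssim\|f\|_{p,\gamma}$ with $\alpha=\frac1m\bigl[1-\frac{D(\gamma)}p\bigr]$.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item This contains \cite[Theorem 2.1]{CD18}. Parts (2) and (3) are the same. In part (1) it is assumed there that $\gamma-\frac1m\le\gamma'\le\gamma$ and $\frac1q=\frac1p-\frac{1-m(\gamma-\gamma')}{D(\gamma')}>0$. Then $p\le q<+\infty$ and
\[
\frac{D(\gamma)}p-\frac{D(\gamma')}q=1-\frac{m(\gamma-\gamma')}{p'}\le1 .
\]
The case of equality in (1) gives the improved exponent of \cite{CD23}.
\item In those papers the operator depends on an upper bound for $\gamma$. Here one operator serves for all $\gamma$, and nothing is assumed about the other level sets of $\rho$.
\end{itemize}
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

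We begin with the integral formula. Let $Q=\sum_jQ_j(z,\zeta)\,d\zeta_j$ be smooth on $\Omega\times\Omega$ and holomorphic in $z$. Put
\begin{equation}\label{eq:h}
h=1+\sum_jQ_j\,(z_j-\zeta_j),\qquad b=\frac{\sum_j(\overline\zeta_j-\overline z_j)\,d\zeta_j}{|\zeta-z|^2},
\end{equation}
and, with $\db$ acting on both variables,
\begin{equation}\label{eq:K}
K=\frac1{(2\pi i)^n}\sum_{k=0}^{n-1}\binom{n+1}{k}h^{n+1-k}(\db Q)^k\wedge b\wedge(\db b)^{n-k-1}.
\end{equation}
Let $T\varphi(z)=\int_\Omega K(z,\zeta)\wedge\varphi(\zeta)$. The weighted Koppelman formula of \cite{BA82}, with weight $h^{n+1}$, states that
\begin{equation}\label{eq:BA}
\varphi=\db(T\varphi)+T(\db\varphi)
\end{equation}
for every smooth $(0,r)$-form $\varphi$, $r\ge1$, with compact support in $\Omega$. (The boundary term of the general formula vanishes because of the support. The projection term vanishes because its kernel, a multiple of $h(\db Q)^n$, has bidegree $(n,n)$ in $\zeta$.) Our task is to choose $Q$.

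Three standard properties of smoothly bounded domains will be used. They follow by writing $\partial\Omega$ locally as a graph. Let $0<\eps\le\diam\Omega$.
\begin{itemize}
\item[(E1)] For $z\in\Omega$ there is $a\in\Omega$ with $|a-z|\le\eps$ and $\delta(a)\gtrsim\eps$.
\item[(E2)] If $U$ is a Euclidean ball of radius $\eps$ and $-1<\beta\le0$, then $\int_{U\cap\Omega}\delta^\beta d\lambda\lesssim\eps^{2n+\beta}$.
\item[(E3)] Any $z,z'\in\Omega$ are joined in $\Omega$ by a polygonal line of length $\lesssim|z-z'|$ with a bounded number of sides.
\end{itemize}

\subsection{Tangent hyperplanes}

For $w\in\partial\Omega$ let $\ell'_w$ be the linear form $\partial\rho(w)$ divided by its norm, and let $\ell_w(z)=\ell_w'(z-w)$. Then $|\ell_w(z)|$ is the distance from $z$ to the complex tangent hyperplane at $w$, so lineal convexity gives $\delta(z)=\min_w|\ell_w(z)|$ in $\Omega$. For $z,\zeta\in\Omega$ and $v\in\C^n$ define
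\begin{equation}\label{eq:norm}
\|v\|_\zeta=\max_{w\in\partial\Omega}\frac{|\ell'_w(v)|}{|\ell_w(\zeta)|},\qquad R=R(z,\zeta)=1+\|z-\zeta\|_\zeta .
\end{equation}
Then
\begin{equation}\label{eq:disc}
\|v\|_\zeta<1\iff\{\zeta+tv:\ t\in\C,\ |t|\le1\}\subset\Omega .
\end{equation}
Indeed, the left side says that no $\ell_w$ vanishes on this disc. That is true if the disc lies in $\Omega$, and false if it contains a boundary point $w$. Since $\Omega$ is bounded, $\|\cdot\|_\zeta$ is a norm.

\begin{lem}\label{lem:geom}
For $z,\zeta\in\Omega$ and $v\in\C^n$:
\begin{enumerate}
\item $\delta(z)\le R\,\delta(\zeta)$ and $(1-\|z-\zeta\|_\zeta)\|v\|_z\le\|v\|_\zeta\le R\,\|v\|_z$;
\item $\delta(\zeta)^{-1/m}|v|\lesssim\|v\|_\zeta\le\delta(\zeta)^{-1}|v|$, and $\|v\|_\zeta\lesssim\delta(\zeta)^{-1/2}|v|$ if $\partial\rho(\zeta)v=0$;
\item $\delta(z)\|v\|_z\lesssim R^{m-1}\delta(\zeta)\|v\|_\zeta$.
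\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $|\ell_w(z)/\ell_w(\zeta)-1|\le\|z-\zeta\|_\zeta$. Together with \eqref{eq:disc} it gives
\begin{equation}\label{eq:rho}
|\rho(\zeta+v)|\lesssim\delta(\zeta)\quad\text{when }\|v\|_\zeta<1 .
\end{equation}

(2) The first upper bound holds because $|\ell_w(\zeta)|\ge\delta(\zeta)$. If $\partial\rho(\zeta)v=0$, then $\rho(\zeta+tv)\le\rho(\zeta)+C|tv|^2$, and \eqref{eq:disc} gives the second.

For the lower bound let $|e|=1$. The Taylor polynomial of degree $m$ of $t\mapsto\rho(\zeta+te)$ at $0$ is non zero for every $\zeta\in\overline\Omega$: on the boundary this is the type condition, and inside $\rho(\zeta)\neq0$. By compactness its largest coefficient is bounded below uniformly in $(\zeta,e)$. As all norms on the polynomials of degree $\le m$ are equivalent, there is a fixed $\tau_0\in\left]0,1\right]$ such that
\[
\sup_{|t|\le\tau}|\rho(\zeta+te)|\ge c\tau^m-C\tau^{m+1}\gtrsim\tau^m\qquad(0<\tau\le\tau_0).
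\]
Since $1/\|e\|_\zeta\le\diam\Omega$, we may take for $\tau$ a small fixed fraction of $1/\|e\|_\zeta$. Then \eqref{eq:rho} yields $\|e\|_\zeta^{-m}\lesssim\delta(\zeta)$.

(3) Assume $\|v\|_\zeta=1$ and put $x=(z-\zeta)/R$, so $\|x\|_\zeta<1$. Consider on $\C^2$ the function
\[
\phi(t_1,t_2)=\rho(\zeta+t_1x+t_2v)/\delta(\zeta).
\]
By (2), $|x|,|v|\lesssim\delta(\zeta)^{1/m}$, so the derivatives of $\phi$ of order $m$ are uniformly bounded on $\C^2$. By \eqref{eq:rho}, $\phi$ is uniformly bounded on $\{|t_1|+|t_2|<1\}$. Its Taylor polynomial of degree $m-1$ at $0$ is therefore bounded on that set, hence has bounded coefficients. It follows that $|\nabla\phi(t)|\lesssim(1+|t|)^{m-1}$ on $\C^2$. Taking $t_1=R$,
\[
\rho(z+t_2v)\le\rho(z)+C|t_2|R^{m-1}\delta(\zeta)\qquad(|t_2|\le1).
\]
The right side is negative for $|t_2|\le c\,\delta(z)R^{1-m}/\delta(\zeta)$, and this radius is at most $1$ by (1). We conclude by \eqref{eq:disc} at the point $z$.
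\end{proof}

At each point, $n$ hyperplanes suffice to compute the norm (this is Auerbach's argument). Given $a\in\Omega$, choose $w_1,\dots,w_n\in\partial\Omega$ maximizing the modulus of the determinant of the forms $\ell'_{w_j}/\ell_{w_j}(a)$. The maximum is positive because $\|\cdot\|_a$ is a norm. By Cramer's rule, every $\ell'_w/\ell_w(a)$ is a combination of these forms with coefficients of modulus at most $1$. Hence
\begin{equation}\label{eq:auerbach}
\|v\|_a\le\sum_{j=1}^n\frac{|\ell'_{w_j}(v)|}{|\ell_{w_j}(a)|}\le n\|v\|_a .
\end{equation}

Let $B(a,t)=\{\zeta:\|\zeta-a\|_a<t\}$. By Lemma \ref{lem:geom}(1), the norms $\|\cdot\|_\zeta$ and $\|\cdot\|_a$ agree within a factor $2$ when $\zeta\in B(a,\frac12)$.

\begin{lem}\label{lem:partition}
There are points $a_\nu\in\Omega$ such that the balls $B(a_\nu,\frac12)$ have bounded overlap, and a smooth locally finite partition of unity $(\chi_\nu)$ on $\Omega$, subordinate to these balls, such that $|\partial\chi_\nu(\zeta)v|\lesssim\|v\|_\zeta$.
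\end{lem}

\begin{proof}
Take a maximal family of disjoint balls $B(a_\nu,\frac1{20})$. Any $B(\zeta,\frac1{20})$ meets one of them. Then $\|\cdot\|_{a_\nu}\le4\|\cdot\|_\zeta$, and so $\zeta\in B(a_\nu,\frac14)$.

If $\zeta\in B(a_\nu,\frac12)$, then $\|a_\nu-\zeta\|_\zeta\le1$, and $B(a_\nu,\frac1{20})$ contains the $\|\cdot\|_\zeta$-ball of radius $\frac1{40}$ about $a_\nu$. Comparing volumes, there are at most $41^{2n}$ such $\nu$. They include all $\nu$ for which $B(a_\nu,\frac13)$ meets $B(\zeta,\frac1{24})$, so the family $B(a_\nu,\frac13)$ is locally finite.

Mollifying a Lipschitz function of $\|\cdot-a_\nu\|_{a_\nu}$, we get smooth functions $0\le\psi_\nu\le1$, supported in $B(a_\nu,\frac13)$ and equal to $1$ on $B(a_\nu,\frac14)$, with $|d\psi_\nu(\zeta)v|\lesssim\|v\|_{a_\nu}$. Put $\chi_\nu=\psi_\nu/\sum_\mu\psi_\mu$.
\end{proof}

\begin{lem}\label{lem:log}
Each $\ell_w$ has a holomorphic logarithm on $\Omega$. The functions
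\[
L_w(z,\zeta)=\log\ell_w(z)-\log\ell_w(\zeta)
\]
take their values in a strip $\Sigma=\{|\operatorname{Im}\xi|\le A\}$ independent of $w$.
\end{lem}

\begin{proof}
Every boundary point lies on a hyperplane contained in $\C^n\setminus\Omega$. So $\C^n\setminus\Omega$ has no bounded component, and $\partial\Omega$ is connected. Given a loop in $\Omega$, the winding number about $0$ of its image under $\ell_w$ is continuous in $w$, hence constant. It is zero when $|w|$ is maximal, since then $\operatorname{Re}\ell_w<0$ in $\Omega$. Thus the logarithms exist. Along a segment, the argument of a non vanishing affine function varies by less than $\pi$, and (E3) gives the bound.
\end{proof}

\subsection{The kernel}

Let $F(\xi)=P(\xi)e^{-\xi^2}$, where the polynomial $P$ is chosen so that $F=1$ on the finite set $\Sigma\cap2\pi i\mathbb Z$. Then
\[
G(\xi)=\frac{F(\xi)-1}{e^\xi-1}
\]
is holomorphic near $\Sigma$. As $\operatorname{Re}\xi\to\pm\infty$ in $\Sigma$, $F$ and $F'$ decay faster than any exponential. Hence, on $\Sigma$ and for every $M$,
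\begin{equation}\label{eq:FG}
|F(\xi)|\lesssim_M(1+|e^\xi|)^{-M},\qquad|G(\xi)|\lesssim1,\qquad|F'(\xi)|+|G'(\xi)|\lesssim|e^\xi| .
\end{equation}

For each $\nu$ choose $w_1,\dots,w_n$ satisfying \eqref{eq:auerbach} at $a_\nu$, and write $\ell_{\nu j}$, $L_{\nu j}$ for $\ell_{w_j}$, $L_{w_j}$. Regarding linear forms as $(1,0)$-forms in $\zeta$, we define
\begin{equation}\label{eq:Q}
Q=\sum_\nu\chi_\nu(\zeta)\sum_{j=1}^nc_{\nu j}(z,\zeta)\,\frac{\ell'_{\nu j}}{\ell_{\nu j}(\zeta)},
\qquad c_{\nu j}=G(L_{\nu j})\prod_{l<j}F(L_{\nu l}).
\end{equation}
From now on $K$ and $T$ correspond to this $Q$. Since $\ell'_{\nu j}(z-\zeta)/\ell_{\nu j}(\zeta)=e^{L_{\nu j}}-1$, the sum defining $h$ in \eqref{eq:h} telescopes. Also, everything in \eqref{eq:Q} except $\chi_\nu$ is holomorphic in $(z,\zeta)$. Therefore
\begin{equation}\label{eq:hQ}
h=\sum_\nu\chi_\nu(\zeta)\prod_{j=1}^nF(L_{\nu j}),\qquad
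\db Q=\sum_{\nu,j}c_{\nu j}\,\db\chi_\nu(\zeta)\wedge\frac{\ell'_{\nu j}}{\ell_{\nu j}(\zeta)} .
\end{equation}

To measure the powers of $\db Q$, put $\omega_0=1$ and
\[
\omega_k(\zeta)=\sup|\mu_1\wedge\dots\wedge\mu_k|^2,
\]
the supremum being taken over complex linear forms with $|\mu_j(v)|\le\|v\|_\zeta$ for all $v$. By Lemma \ref{lem:geom}, $\omega_k$ is continuous and $\omega_k\lesssim\delta^{-2k}$. Let $K_r$ be the part of $K$ which acts on $(0,r)$-forms, that is, the part of bidegree $(n,n-r)$ in $\zeta$. Set
\[
\Phi^M_\zeta(v)=(1+\|v\|_\zeta)^{-M}\sum_{k=0}^{n-r}\frac{\omega_k(\zeta)}{|v|^{2(n-k)-1}} .
\]

\begin{lem}\label{lem:kernel}
For $1\le r\le n$, every $M>0$ and $z\ne\zeta$ in $\Omega$,
\[
|K_r(z,\zeta)|\lesssim\Phi^M_\zeta(z-\zeta),\qquad
|\nabla_zK_r(z,\zeta)|\lesssim\Bigl(\frac1{\delta(\zeta)}+\frac1{|z-\zeta|}\Bigr)\Phi^M_\zeta(z-\zeta).
\]
\end{lem}

\begin{proof}
Only the boundedly many $\nu$ with $\zeta\in B(a_\nu,\frac12)$ contribute to \eqref{eq:hQ}. For these, $|\ell_{\nu j}(\zeta)|\simeq|\ell_{\nu j}(a_\nu)|$, and \eqref{eq:auerbach} gives
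\[
R\lesssim1+\sum_j|e^{L_{\nu j}}-1|\lesssim\prod_j\bigl(1+|e^{L_{\nu j}}|\bigr).
\]
Hence $|h|\lesssim R^{-M}$ by \eqref{eq:FG}. Next,
\[
|e^{L_{\nu j}}|\,|\nabla_zL_{\nu j}|\lesssim|\ell_{\nu j}(\zeta)|^{-1}\le\delta(\zeta)^{-1}.
\]
So, by \eqref{eq:FG} again, $h$ and the $c_{\nu j}$ are bounded and have $z$-gradients $O(1/\delta(\zeta))$. The forms $\ell'_{\nu j}/\ell_{\nu j}(\zeta)$ and $\partial\chi_\nu(\zeta)$ are dominated by $C\|\cdot\|_\zeta$, and $\db\chi_\nu$ is the conjugate of $\partial\chi_\nu$. Expanding the power, we obtain
\[
|(\db Q)^k|+\delta(\zeta)\,|\nabla_z(\db Q)^k|\lesssim\omega_k(\zeta).
\]
As $(\db Q)^k$ has bidegree $(k,k)$ in $\zeta$, only the terms $k\le n-r$ of \eqref{eq:K} occur in $K_r$. The coefficients of $b\wedge(\db b)^{n-k-1}$ are smooth homogeneous functions of $z-\zeta\neq0$, of degree $1-2(n-k)$. Both estimates follow, because $n+1-k\ge2$ leaves a factor $h$ after one differentiation.
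\end{proof}

\begin{lem}\label{lem:solve}
If $f$ is as in Theorem \ref{thm:main}, then $Tf$ is locally integrable and $\db(Tf)=f$.
\end{lem}

\begin{proof}
We have $R\ge\delta(z)/\delta(\zeta)$ and $\omega_k\lesssim\delta^{-2k}$. So, for $z$ in a fixed compact subset of $\Omega$, Lemma \ref{lem:kernel} gives $|K|\lesssim\delta(\zeta)^{M}|z-\zeta|^{1-2n}$ for every $M$. Thus $T$ is continuous from $L^1(\Omega,\delta^{\gamma+1})$ to $L^1_{\mathrm{loc}}(\Omega)$, in every degree. By mollification, \eqref{eq:BA} extends to compactly supported $\varphi$ such that $\varphi$ and $\db\varphi$ are integrable.

Apply it to $\varphi_\eps=\psi(-\rho/\eps)f$, where $\psi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $\left[2,+\infty\right[$. The form $\db\varphi_\eps$ is $O(|f|/\delta)$ and is supported where $\delta\simeq\eps$. Since $\gamma>-1$, we have $f\in L^1(\Omega,\delta^\gamma)$. Hence $\varphi_\eps\to f$ and $\db\varphi_\eps\to0$ in $L^1(\Omega,\delta^{\gamma+1})$ as $\eps\to0$, and the lemma follows.
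\end{proof}

One integration lemma serves for the three parts of the theorem. Let $\theta,\eta\ge0$ satisfy $2n\theta+\eta<1$, and put
\begin{gather*}
\frac1s=1-\theta,\qquad\kappa=\frac{1-\theta D(0)}m,\\
\Psi^M_\zeta(v)=\Bigl(1+\frac{\delta(\zeta)}{|v|}\Bigr)^{\eta}\Phi^M_\zeta(v),\qquad
H^M_\zeta(v)=\bigl(\delta(\zeta)^{-\kappa}\,\Psi^M_\zeta(v)\bigr)^s .
\end{gather*}
We cut $\Omega$ into the layers $\Omega_\eps=\{\eps/2<\delta\le\eps\}$, where $\eps$ runs over the numbers $2^{-j}\diam\Omega$, $j\ge0$.

\begin{lem}\label{lem:int}
Let $\beta>-1$. If $M$ is large enough, then
\begin{enumerate}
\item $\displaystyle\int_\Omega H^M_\zeta(z-\zeta)\,\delta(z)^\beta\,d\lambda(z)\lesssim\delta(\zeta)^\beta$ for $\zeta\in\Omega$;
\item $\displaystyle\int_{\Omega_\eps}H^M_\zeta(z-\zeta)\,d\lambda(\zeta)\lesssim\min\{1,\eps/\delta(z)\}$ for $z\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
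Let $M_0=2n+1$. We first show that
\begin{equation}\label{eq:mass}
\int_{\C^n}H_a^{M_0}\,d\lambda\lesssim1\qquad(a\in\Omega).
\end{equation}
By \eqref{eq:auerbach}, $\|\cdot\|_a$ is uniformly equivalent to a Hermitian norm. So, in suitable unitary coordinates, $\|v\|_a^2\simeq\sum|v_j|^2/\tau_j^2$ with $\tau_1\le\dots\le\tau_n$. Put $t=\delta(a)^{1/m}$. Lemma \ref{lem:geom}(2) gives $\tau_n\lesssim t$ and $\tau_1\gtrsim\delta(a)$. It also gives $\tau_2\gtrsim\delta(a)^{1/2}$, because the span of the first two axes contains a unit vector annihilated by $\partial\rho(a)$.

Fix $k\le n-r$ and let $\Pi=(\tau_1\cdots\tau_k)^2$. The $j$-th coefficient of a form dominated by $\|\cdot\|_a$ is $O(1/\tau_j)$. Hence
\[
\omega_k(a)\lesssim\Pi^{-1}\lesssim\delta(a)^{-k-1}.
\]
Substitute $v_j=\tau_jx_j$ for $j\le k$ and $v_j=tx_j$ for $j>k$, and let $x''=(x_{k+1},\dots,x_n)$. The Jacobian is $J=\Pi\,t^{2(n-k)}$, and we have $\|v\|_a\gtrsim|x|$, $|v|\ge t|x''|$ and $\delta(a)\lesssim t$. So the $k$-th term of $\Psi_a^{M_0}(v)$ is at most a constant times $t/J$ times
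\[
(1+|x|)^{-M_0}\,(1+|x''|^{-1})^\eta\,|x''|^{1-2(n-k)} .
\]
This function of $x$ belongs to $L^s(\C^n)$, because $2(n-k)\theta+\eta<1$. The $L^s$ norm of the $k$-th term is therefore bounded by a constant times
\[
tJ^{-\theta}\lesssim t^{1-\theta[m(k+1)+2(n-k)]}\lesssim t^{1-\theta D(0)}=\delta(a)^\kappa .
\]
Here we used that the bracket is non decreasing in $k$ and equals $D(0)$ for $k=n-r$. This proves \eqref{eq:mass}.

(1) If $\beta\ge0$, use $\delta(z)\le R\,\delta(\zeta)$ and \eqref{eq:mass}, with $M\ge M_0+\beta$. Let now $\beta<0$ and $d=\delta(\zeta)$. Where $|z-\zeta|\le d/2$ we have $\delta(z)\ge d/2$, and \eqref{eq:mass} applies. If $|z-\zeta|>d/2$, moving $z$ by less than $d/4$ changes $|z-\zeta|$ and $1+\|z-\zeta\|_\zeta$ by at most a factor $2$. Thus
\[
H^M_\zeta(z-\zeta)\lesssim d^{-2n}\int_{|y-z|<d/4}H^M_\zeta(y-\zeta)\,d\lambda(y).
\]
Multiply by $\delta(z)^\beta$, integrate first in $z$ using (E2), and then in $y$ using \eqref{eq:mass}.

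(2) Given $z$ and $\eps$, take $a$ as in (E1). For $\zeta\in\Omega_\eps$ and $R=R(z,\zeta)$ we have $R(a,\zeta)\le R+2$. So Lemma \ref{lem:geom}(1) and (3) give
\[
\delta(\zeta)\lesssim\delta(a)\lesssim R\,\delta(\zeta),\qquad
R^{-1}\|v\|_\zeta\lesssim\|v\|_a\lesssim R^{m-1}\|v\|_\zeta .
\]
In particular $\omega_k(\zeta)\lesssim R^{2n}\omega_k(a)$ and $1+\|z-\zeta\|_a\lesssim R^m$. If $M\ge mM_0+2n+|\kappa|+1$, the factor $R^{-M}$ absorbs these losses, and
\[
H^M_\zeta(z-\zeta)\lesssim R^{-1}H_a^{M_0}(z-\zeta).
\]
Now $R\ge\max\{1,\delta(z)/\eps\}$ and $a$ does not depend on $\zeta$, so \eqref{eq:mass} finishes the proof.
\end{proof}

In what follows $M$ is taken as large as this lemma requires and is dropped from the notation. The operator $T$ does not depend on it. We normalize $\|f\|_{p,\gamma}=1$.

\subsection{Proof of (1) of Theorem \ref{thm:main}}

Take $\theta=\frac1p-\frac1q$ and $\eta=0$, so that $\frac1s=\frac1q+\frac1{p'}$. The hypothesis implies $\theta D(\gamma')\le1$, hence $2n\theta<1$. It can also be written $\kappa-\frac\gamma p\ge-\frac{\gamma'}q$. Choose $\sigma\in\left]0,1\right[$ so small that $\beta=\gamma'-\sigma q/p'>-1$. Write $H=H_\zeta(z-\zeta)$. Summing Lemma \ref{lem:int}(2) over the layers,
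\[
\int_\Omega H\,\delta(\zeta)^{-\sigma}d\lambda(\zeta)\lesssim\sum_\eps\eps^{-\sigma}\min\{1,\eps/\delta(z)\}\lesssim\delta(z)^{-\sigma}.
\]
Let $g=|f|^p\delta^\gamma$, so that $\int_\Omega g\,d\lambda=1$. By Lemma \ref{lem:kernel}, with $f$, $g$ and $\delta$ evaluated at $\zeta$,
\[
|K_r|\,|f|\lesssim H^{1/s}\delta^{\kappa-\gamma/p}g^{1/p}\lesssim H^{1/s}\delta^{-\gamma'/q}g^{1/p}
=\bigl(Hg\,\delta^{-\beta}\bigr)^{1/q}\bigl(H\delta^{-\sigma}\bigr)^{1/p'}g^{\theta}.
\]
Since $\frac1q+\frac1{p'}+\theta=1$, H\"older's inequality (factors with exponent $0$ being omitted) gives
\[
|Tf(z)|^q\,\delta(z)^{\gamma'}\lesssim\delta(z)^\beta\int_\Omega H_\zeta(z-\zeta)\,g(\zeta)\,\delta(\zeta)^{-\beta}d\lambda(\zeta).
\]
Integrating in $z$ and using Lemma \ref{lem:int}(1), we get $\|Tf\|_{q,\gamma'}^q\lesssim\int_\Omega g\,d\lambda=1$. \qed

\subsection{Proof of (2) and (3) of Theorem \ref{thm:main}}

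Let $p\ge D(\gamma)$ and $\theta=1/p$. Then $s=p'$, and $\kappa-\gamma/p$ equals $\alpha=\frac1m[1-D(\gamma)/p]$. As $D(\gamma)>2n$ and $m\ge2$, we can fix $\eta$ with $\alpha<\eta<1-2n/p$. H\"older's inequality and Lemma \ref{lem:int}(2) give
\begin{equation}\label{eq:layer}
\int_{\Omega_\eps}\Psi_\zeta(z-\zeta)\,|f(\zeta)|\,d\lambda(\zeta)\lesssim\eps^\alpha\min\{1,\eps/\delta(z)\}^{1/s}.
\end{equation}
Summing over $\eps$, we see that the integral $Tf(z)$ converges absolutely for every $z\in\Omega$. It is $O(1)$ if $\alpha>0$, and $O(1+|\log\delta(z)|)$, hence integrable, if $\alpha=0$.

Let $z,z'\in\Omega$ and $y=|z-z'|$. We claim that
\begin{equation}\label{eq:diff}
|K_r(z,\zeta)-K_r(z',\zeta)|\lesssim\min\{1,y/\delta(\zeta)\}^\eta\,\bigl(\Psi_\zeta(z-\zeta)+\Psi_\zeta(z'-\zeta)\bigr).
\end{equation}
For $y\ge\delta(\zeta)$ this follows from the first estimate of Lemma \ref{lem:kernel}. Otherwise put $u=y/\delta(\zeta)+y/|z-\zeta|$, so that
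\[
u^\eta\,\Phi_\zeta(z-\zeta)=(y/\delta(\zeta))^\eta\,\Psi_\zeta(z-\zeta),
\]
and define $u'$ in the same way from $z'$. Suppose that $u\le c$, a small constant. Then $R(\cdot,\zeta)$ and $|\cdot-\zeta|$ change by at most a factor $2$ along the line given by (E3). So the gradient estimate bounds the left side of \eqref{eq:diff} by a constant times $u\,\Phi_\zeta(z-\zeta)\le u^\eta\Phi_\zeta(z-\zeta)$. The case $u'\le c$ is symmetric. If $u,u'>c$, it suffices to bound the two kernels separately. This proves the claim.

With $d=\min\{\delta(z),\delta(z')\}$, \eqref{eq:layer} and \eqref{eq:diff} yield
\[
|Tf(z)-Tf(z')|\lesssim\sum_\eps\eps^\alpha\min\{1,y/\eps\}^\eta\min\{1,\eps/d\}^{1/s}.
\]
If $0<\alpha<\eta$, the sum is $O(y^\alpha)$, which proves (3).

If $\alpha=0$, the sum is $O(1+\log^+(y/d))$. Let $U$ be a Euclidean ball of radius $t\le\diam\Omega$ centered in $\Omega$. For $z,z'\in U\cap\Omega$ we get
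\[
|Tf(z)-Tf(z')|\lesssim1+\bigl(t/\delta(z)\bigr)^{1/2}+\bigl(t/\delta(z')\bigr)^{1/2}.
\]
By (E1), $\lambda(U\cap\Omega)\gtrsim t^{2n}$. By (E2), the mean of the right side over $(U\cap\Omega)^2$ is therefore bounded. This proves (2). \qed

\end{document}
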